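# The additive-noise Keller–Segel–Dean–Kawasaki equation needs no renormalisation, and it blows up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martini and Mayorcas constructed local solutions of the two-dimensional Keller–Segel equation forced by $\nabla\cdot(\sigma\xi)$, where $\xi$ is space-time white noise, after subtracting counterterms with a logarithmically divergent upper bound. We show that the counterterms converge, so no renormalisation is needed. Local well-posedness holds for all bounded measurable $\sigma$ and for initial data of scaling-critical regularity, which is optimal. We also show that the local theory cannot be made global. For every continuous $\sigma\not\equiv0$, every initial datum and either sign of the interaction, the solution forms a Dirac mass in finite time with positive probability.

## 1. Introduction

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, let $\mathcal G$ be the mean-zero Green function of $-\Delta$, and put $\Phi_\rho=\mathcal G*\rho$. Let $\xi$ be an $\mathbb R^2$-valued space-time white noise. For $\chi\ne0$ and a deterministic function $\sigma$, consider
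$$(\partial_t-\Delta)\rho=-\chi\nabla\cdot(\rho\nabla\Phi_\rho)+\nabla\cdot(\sigma\xi),\qquad \rho|_{t=0}=\rho_0. \tag{1.1}$$

Fix a real even $\varphi\in C_c^\infty(\mathbb R^2)$ with $\varphi(0)=1$. Let $\psi_\delta$ have Fourier coefficients $\varphi(\delta\omega)$, $\omega\in\mathbb Z^2$, and put $\xi^\delta=\psi_\delta*\xi$. Let $Z^\delta$ solve $(\partial_t-\Delta)Z^\delta=\nabla\cdot(\sigma\xi^\delta)$ with zero data, and put $f^\delta=\mathbb E[Z^\delta\nabla\Phi_{Z^\delta}]$. The approximations of (1.1) are
$$(\partial_t-\Delta)\rho^\delta=-\chi\nabla\cdot(\rho^\delta\nabla\Phi_{\rho^\delta}-\theta f^\delta)+\nabla\cdot(\sigma\xi^\delta),\qquad\rho^\delta|_{t=0}=\rho_0. \tag{1.2}$$
They are *renormalised* if $\theta=1$ and *unrenormalised* if $\theta=0$. We write $T_*^\delta$ for their lifespan, and $\mathcal C^s=B^s_{\infty,\infty}$.

### Previous results

Martini and Mayorcas [MM1, Theorem 1.2] prove that the renormalised approximations converge up to a possible blow-up time. They assume $\sigma\in C_TH^2$ and $\rho_0\in B^s_{p,q}$, with $p>2$ and $s>-\frac32+\frac2p$. They bound the counterterm by $\log(1/\delta)\|\sigma\|^2_{C_TH^2}$ and show that it vanishes for constant $\sigma$.

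Their sequel [MM2] treats $\theta=0$ with noise intensity $\sqrt\varepsilon$, assuming $\varepsilon\log(1/\delta)\to0$. It bounds the probability of blow-up before the deterministic blow-up time from above by $e^{-c/\varepsilon}$. Its introduction asserts that blow-up to a Dirac mass can occur, but we know of no proof.

Blow-up is known for multiplicative noises that preserve positivity [MST, MT]. Stable blow-up is known for the unforced equation [RS, CGMN]. The recent works [JSW, J, CKPPS] concern spatially regular multiplicative noise and do not cover (1.1).

### New results

Throughout, $\sigma\in L^\infty(\mathbb R_+\times\mathbb T^2)$ and $\theta\in\{0,1\}$. For $1\le p<\infty$, let $\mathcal D_p$ be the closure of $C^\infty$ in the scaling-critical space $B^{-2+2/p}_{p,\infty}$. These spaces increase with $p$. Their union contains $L^1$ and every $\mathcal C^s$ with $s>-2$. For a matrix $A$ and vectors $a,b$, put
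$$\Pi A=\tfrac12\big(A+A^\top-(\operatorname{tr}A)I\big),\qquad \Pi(a,b)=\Pi(a\otimes b),\qquad\Pi(a)=\Pi(a,a).$$

**Theorem 1 (no renormalisation).** Let $\kappa,T>0$.

(a) We have $\sup_{\delta\le1}\|f^\delta\|_{L^\infty_T\mathcal C^{-1-\kappa}}\le C\|\sigma\|_\infty^2$. Moreover, $f^\delta\to f-\nabla\cdot(\sigma^2A_\varphi)$ in $L^r_T\mathcal C^{-1-\kappa}$ for all $r<\infty$, where $f$ does not depend on $\varphi$ and
$$A_\varphi=\frac1{16\pi^2}\int_{\mathbb R^2}\big(\varphi(y)^2-\varphi(y^\perp)^2\big)\frac{\Pi(y)}{|y|^4}\,dy .$$

(b) Let $\rho_0\in\mathcal D_p$. For each $\theta\in\{0,1\}$ there are a random time $T_*\in(0,\infty]$ and a process $\rho$ on $[0,T_*)$, not depending on $\kappa$ or $T$, such that for all $\epsilon>0$,
$$\mathbb P\Big(T_*>T,\text{ and either }T_*^\delta\le T\text{ or }\sup_{0<t\le T}t^{1/2}\|\rho_t^\delta-\rho_t\|_{\mathcal C^{-1-\kappa}}>\epsilon\Big)\xrightarrow[\delta\to0]{}0 .$$
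If $T_*<\infty$, then $\|\rho_t\|_{\mathcal C^s}\to\infty$ as $t\uparrow T_*$, for every $s\in(-2,-1)$.

For $\theta=1$ the limit does not depend on $\varphi$. For $\theta=0$ it depends on $\varphi$ only through $A_\varphi$, which vanishes for radial $\varphi$.

For $\theta=1$ and under the hypotheses of [MM1], $\rho$ is their renormalised solution, since both are limits of (1.2).

**Theorem 2 (blow-up).** Let $\rho_0\in\mathcal D_p$. Suppose that $|\sigma|\ge c>0$ a.e. on $(t_0,t_1)\times B$ for some ball $B$, and that $\mathbb P(T_*>t_0)>0$ (this is automatic if $t_0=0$).

(a) For every $\epsilon>0$, the following holds with positive probability. We have $t_0<T_*<t_1$, and $\chi\rho_t\to\mu_*+\zeta$ in distributions as $t\uparrow T_*$. Here $\zeta\in\mathcal C^s$ for some $s>-2$, and $\mu_*$ is a nonnegative measure with exactly one atom, of mass in $[8\pi,8\pi+\epsilon]$.

(b) We have $\liminf_{\delta\to0}\mathbb P(t_0<T_*^\delta<t_1)>0$.

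(c) Suppose the noiseless solution exists beyond $t_0$. If $\sigma$ is replaced by $\sqrt\varepsilon\sigma$, then $\mathbb P(t_0<T_*<t_1)\ge e^{-C/\varepsilon}$ for small $\varepsilon$.

In particular, in the setting of [MM1], $\mathbb P(T_*<T)>0$ for **every** $\sigma\not\equiv0$ and **every** $\rho_0$. This includes the repulsive case $\chi<0$, where nonnegative noiseless solutions are global. The Dirac mass in $\rho$ is then negative.

**Theorem 3 (optimal data).** Let $1\le p,q\le\infty$, $s<-2+2/p$ and $\rho_0\in C^\infty$. There are smooth data $\rho_0^k\to\rho_0$ in $B^s_{p,q}$ whose lifespans tend to $0$ in probability.

### Method and credit

Theorem 1 starts from the stress-tensor form of the nonlinearity, which a remark in [MM1] credits to Gubinelli and Weber. The tensor is trace-free, and this removes the logarithm. The fixed-point argument combines the methods of Da Prato–Debussche [DD] and Kato [K].

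Theorem 2 is the main difficulty. The second-moment proof of blow-up needs positivity, which white noise destroys at every small scale. We show that the negative part stays *subcritical* while the positive part collapses. A first failure of this bound would rescale to a stationary Dirac mass of size $8\pi$. The drift of that mass admits a strict supersolution, which excludes the failure.

We borrow the following ideas:

- interior regularity from Serrin [Se];
- the regularity scale from doubling arguments such as [PQS];
- symmetrisation and weak scaling limits from Senba and Suzuki [SS, Su];
- a maximum principle for the mollified equation from Moinat and Weber [MW];
- steering by additive noise into a blow-up region from de Bouard and Debussche [dBD].

We use standard Besov product, embedding and heat-flow estimates [BCD] without comment.

## 2. Reformulation and local theory

Replacing $(\rho,\sigma)$ by $(\chi\rho,\chi\sigma)$, we assume from now on that $\chi=1$. Let $m=\int\rho_0$ and $v=\nabla\Phi_\rho$, so that $\rho=m-\nabla\cdot v$. For gradient fields $v\in\mathcal C^{s}$ with $s>1/2$,
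$$\nabla\cdot\Pi(v)=(\nabla\cdot v)v. \tag{2.1}$$
Let $\mathbb Q=\nabla\Delta^{-1}\nabla\cdot$ and $P_t=e^{t\Delta}$. Put $\mathcal If(t)=\int_0^tP_{t-s}f_s\,ds$ and $\mathcal J=-\mathcal I\mathbb Q\nabla\cdot$, and define
$$X^\delta=\nabla\Phi_{Z^\delta}=-\mathcal I\mathbb Q(\sigma\xi^\delta),\qquad S^\delta=\mathbb E\,\Pi(X^\delta),\qquad Y^\delta=\mathcal J[\Pi(X^\delta)-\theta S^\delta].$$
By (2.1), $f^\delta=-\nabla\cdot S^\delta$. Writing $v=X^\delta+z$, equation (1.2) is equivalent to
$$z=P_tv_0+Y+m\mathcal I(X+z)+\mathcal J[\Pi(z)+2\Pi(z,X)] \tag{2.2}$$
with $(X,Y)=(X^\delta,Y^\delta)$ and $v_0=\nabla\Phi_{\rho_0}$. If $z$ solves (2.2), then $z(t_0+\cdot)$ solves it with time-shifted $(X,Y)$ and datum $z_{t_0}-Y_{t_0}$.

Let $\mathcal X$ be the space of pairs of gradient fields in $C(\mathbb R_+;\mathcal C^{-1/10}\times\mathcal C^{3/4})$, with locally uniform convergence. Write $|(X,Y)|_T$ for the supremum norm on $[0,T]$. We may assume $p>12$. Put
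$$\|z\|_T=\sup_{0<t\le T}\big(t^{1/2-1/p}\|z_t\|_{L^p}+t^{5/6}\|z_t\|_{\mathcal C^{2/3}}\big).$$
Solutions are sought in the space $\mathcal K_T$ of $z\in C((0,T];\mathcal C^{2/3})$ with $\|z\|_t\to0$ as $t\to0$.

**Proposition 4.** For $\rho_0\in\mathcal D_p$ and $(X,Y)\in\mathcal X$, equation (2.2) has a unique maximal solution, with lifespan $T_*>0$. Moreover:

1. The set $\{T_*>T\}$ is open in $\mathcal X$, and on it $z\in\mathcal K_T$ depends continuously on $(X,Y)$.
2. If $T_*<\infty$, then $\|z_t\|_{\mathcal C^{-1+\epsilon}}\to\infty$ as $t\uparrow T_*$, for every $\epsilon\in(0,1)$.
3. If $\|v_0\|_{\mathcal C^{2/3}}+|(X,Y)|_1\le R$, there is $\tau(R,m)>0$ such that $T_*>\tau$ and $\|z_t-P_tv_0-Y_t\|_{\mathcal C^{2/3}}\le1$ for $t\le\tau$.

*Proof.* For $T\le1$ we claim
$$\|\mathcal J\Pi(z,z')\|_T\le C\|z\|_T\|z'\|_T,\qquad \|m\mathcal Iz+2\mathcal J\Pi(z,X)\|_T\le CT^{1/30}(1+|(X,Y)|_1)\|z\|_T.$$
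For the first bound, estimate the product in $L^{p/2}$. The Duhamel integrands for the two parts of the norm are then $(t-s)^{-1/2-1/p}s^{-1+2/p}$ and $(t-s)^{-5/6-2/p}s^{-1+2/p}$. For the second, estimate the source in $\mathcal C^{-11/10}$. The integrands are $(t-s)^{-11/20}s^{-5/6}$ and $(t-s)^{-53/60}s^{-5/6}$. Integrating gives the claim.

Also $\|Y+m\mathcal IX\|_T\le CT^{1/30}|(X,Y)|_1$ and $\|P_\cdot v_0\|_T\le C\|\rho_0\|_{\mathcal D_p}$. By density, $\|P_\cdot v_0\|_T\to0$ as $T\to0$. So (2.2) is a contraction on a small ball of $\mathcal K_T$ for small $T$, and every solution lies in that ball for a short time.

For (3), use the same contraction in $L^\infty_\tau\mathcal C^{2/3}$, where the Duhamel terms gain a factor $\tau^{7/60}$. Both fixed points depend continuously on the data. Restarting gives the maximal solution and (1).

For (2), use the norm $\|\cdot\|_\tau$ with $p>\max(12,2/\epsilon)$. Then $\|P_\cdot w\|_\tau\le C\tau^{\epsilon/2-1/p}\|w\|_{\mathcal C^{-1+\epsilon}}$. If $z_{t_j}$ were bounded in $\mathcal C^{-1+\epsilon}$ along some $t_j\uparrow T_*$, we could restart at $t_j$ for a fixed time, a contradiction. ∎

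## 3. Proof of Theorem 1

The kernel $k_\tau$ of $P_\tau\mathbb Q$ is even and has Fourier coefficients $e^{-4\pi^2\tau|\omega|^2}\omega\otimes\omega/|\omega|^2$ for $\omega\ne0$. It equals $-\int_\tau^\infty\nabla^2p_s\,ds$, where $p_s$ is the heat kernel. Hence
$$|k_\tau(y)|\le C(\sqrt\tau+|y|)^{-2},\qquad|\nabla^2k_\tau(y)|\le C\tau^{-2}. \tag{3.1}$$
In this section $\kappa\in(0,1)$ and $r<\infty$ are arbitrary.

**Lemma 5.** In probability, $X^\delta$ converges in $C_T\mathcal C^{-\kappa}$ and $\Pi(X^\delta)-S^\delta$ converges in $L^r_T\mathcal C^{-\kappa}$. The limits do not depend on $\varphi$. For $\delta>0$, $X^\delta\in C_T\mathcal C^{2/3}$.

*Proof.* On $L^2(\mathbb R_+\times\mathbb T^2;\mathbb R^2)$, the operators $A_\delta a=\psi_\delta*(\sigma a)$ are uniformly bounded. They converge strongly to multiplication by $\sigma$. So $A_\delta^{\otimes2}$ is also uniformly bounded and strongly convergent.

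Let $\Delta_j$ be the Littlewood–Paley blocks. The components of $\Delta_jX^\delta_t(x)$ and $\Delta_j(\Pi(X^\delta)-S^\delta)_t(x)$ are Wiener integrals $I_1(A_\delta a_{j,t,x})$ and $I_2(A_\delta^{\otimes2}b_{j,t,x})$. Here $a$ and $b$ are the kernels for $\sigma=1$ without mollification. Parseval's identity gives
$$\|a_{j,t,x}\|^2\le C,\qquad\|a_{j,t,x}-a_{j,s,x}\|^2\le C\min(1,4^j|t-s|),$$
$$\|b_{j,t,x}\|^2\le C\sum_{|\omega+\omega'|\le C2^j}|\omega|^{-2}|\omega'|^{-2}\le C(2+j)^2.$$
Hypercontractivity and dominated convergence give convergence in $L^r(\Omega;W^{\kappa/8,r}_TB^{-\kappa}_{r,r})$ and $L^r(\Omega;L^r_TB^{-\kappa}_{r,r})$ respectively. Since $\kappa$ and $r$ are arbitrary, embedding gives the stated convergence.

For fixed $\delta>0$, Young's inequality gives
$$\|A_\delta a_{j,t,x}\|^2\le C_\delta\int_0^t\|\Delta_jk_\tau\|_{L^1}^2\,d\tau\le C_\delta4^{-j}.$$
Interpolating with the increment bound gives the last assertion. ∎

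**Lemma 6.** We have $\sup_{\delta\le1}\|S^\delta\|_{L^\infty_T\mathcal C^{-\kappa}}\le C\|\sigma\|_\infty^2$. Moreover, $S^\delta\to S^0+\sigma^2A_\varphi$ in $L^r_T\mathcal C^{-\kappa}$, with $S^0$ independent of $\varphi$.

*Proof.* Extend $\sigma$ by zero to negative times. Put
$$\Psi_\delta=\psi_\delta*\psi_\delta,\qquad s_h(t,x)=\sigma(t,x)\sigma(t,x-h),\qquad K_h(\tau,y)=\Pi\big(k_\tau(y)k_\tau(y+h)\big),$$
and $c_h(\tau)=\int K_h(\tau,y)\,dy=\Pi k_{2\tau}(h)$. Itô's isometry gives $S^\delta=\int\Psi_\delta(h)(R_h+D_h)\,dh$, where
$$R_h(t,x)=\int_0^T\!\!\int K_h(\tau,y)\big[s_h(t-\tau,x-y)-s_h(t-\tau,x)\big]\,dy\,d\tau,$$
$$D_h(t,x)=\int_0^\infty c_h(\tau)s_h(t-\tau,x)\,d\tau.$$
The measures $|\Psi_\delta|\,dh$ have bounded mass and concentrate at $0$. Also $s_h\to\sigma^2$ in $L^r([0,T]\times\mathbb T^2)$ as $h\to0$.

*The term $R_h$.* By (3.1), for $q<2$ close to $2$, we have $k\in L^q$ and $|y|^\kappa k\in L^{q'}$ on $[0,T]\times\mathbb T^2$. So $h\mapsto|y|^\kappa K_h$ is bounded and continuous in $L^1$. For $1\le r\le\infty$,
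$$\|s(\cdot-y)-s\|_{B^{-\kappa}_{r,\infty}}\le C|y|^\kappa\|s\|_{L^r}.$$
Hence $\|R_h\|_{L^\infty_T\mathcal C^{-\kappa}}\le C\|\sigma\|_\infty^2$, and $R_h\to R_0=:S^0$ in $L^r_TB^{-\kappa}_{r,\infty}$ for $r<\infty$.

*The term $D_h$.* Since $\Pi(\omega^\perp)=-\Pi(\omega)$, we have $c_0=0$. By evenness and (3.1),
$$|c_h(\tau)|\le C\min(|h|^{-2},|h|^2\tau^{-2}).$$
So the measures $|c_h|\,d\tau$ have bounded mass and concentrate at $0$ as $h\to0$. Hence $|D_h|\le C\|\sigma\|_\infty^2$ and $D_h-\sigma^2\int_0^\infty c_h\to0$ in $L^r$. Finally,
$$\int\Psi_\delta(h)\int_0^\infty c_h\,d\tau\,dh=\sum_{\omega\ne0}\frac{\varphi(\delta\omega)^2\,\Pi(\omega)}{8\pi^2|\omega|^4}=\sum_{\omega\ne0}\frac{\big(\varphi(\delta\omega)^2-\varphi(\delta\omega^\perp)^2\big)\Pi(\omega)}{16\pi^2|\omega|^4}.$$
This is a Riemann sum for $A_\varphi$. The integrand is bounded, compactly supported and continuous away from $0$, so the sum converges. Besov embedding finishes the proof. ∎

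Lemma 6 proves Theorem 1(a). For large $r$, $\mathcal J$ maps $L^r_T\mathcal C^{-1/10}$ continuously into $C_T\mathcal C^{3/4}$. So for both values of $\theta$, the pair $(X^\delta,Y^\delta)$ converges in probability in $\mathcal X$ to some $(X,Y)$. Define $\rho=m-\nabla\cdot(X+z)$, with $z$ the solution of (2.2). Since $t^{1/2}\|z_t\|_\infty\le C\|z\|_T$, Proposition 4 and Lemma 5 give Theorem 1(b). ∎

## 4. Blow-up under rough forcing

This section is deterministic. Fix a radial $U\in C_c^\infty(B_1)$ with $U\ge0$, and a number $M'$, such that
$$8\pi<M:=\int U<M'<16\pi.$$
Put $U_\lambda=\lambda^{-2}U(\cdot/\lambda)$.

**Theorem 7.** For all $m\in\mathbb R$ and $\Lambda<\infty$ there are $\lambda_0,C_0>0$ with the following property. If $\lambda\le\lambda_0$ and
$$\|v_0-\nabla\Phi_{U_\lambda}\|_{\mathcal C^{2/3}}+|(X,Y)|_1\le\Lambda,$$
then the solution of (2.2) has $T_*\le C_0\lambda^2$. Moreover, $m-\nabla\cdot(X+z)\to\mu_*+\zeta$ in distributions as $t\uparrow T_*$. Here $\zeta\in\mathcal C^s$ for some $s>-2$, and $\mu_*$ is a nonnegative measure with exactly one atom, of mass in $[8\pi,M']$.

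Below, $\lambda$ is small. Constants may depend on $U,M',m,\Lambda$ and on fixed test functions, but not on $\lambda$ or on the solution.

### 4.1 The regularity scale

Put $u_0=\nabla\Phi_{U_\lambda}$, $Y'=Y+P_t(v_0-u_0)$, $u=z-Y'$ and $W=X+Y'$. Then $u\in C([0,T_*);\mathcal C^{1/2})$ is a gradient field that starts from $u_0$ and satisfies
$$(\partial_t-\Delta-m)u=-\mathbb Q\nabla\cdot(\Pi(u)+F),\qquad F=2\Pi(u,W)+S,$$
where $S=\Pi(Y')+2\Pi(Y',X)-m(\Delta^{-1}\nabla\cdot W)I$. Both $W$ and $S$ are bounded by $C$ in $C([0,1];\mathcal C^{-1/10})$.

The distribution $n=M-\nabla\cdot u$ satisfies
$$(\partial_t-\Delta)n=m(n-M)+\nabla^2:(\Pi(u)+F),\qquad n_0=U_\lambda\ge0. \tag{4.1}$$

We work on $[0,T]$ with $T<\min(T_*,1)$, and set $u_t=u_0$ for $t<0$. Define
$$\ell(t,x)=\min_{s\le t,\;y}\Big(\sqrt{t-s}+|x-y|+\frac4{16+|u(s,y)|}\Big).$$
This function is continuous and positive, and
$$\ell\le\tfrac14,\qquad|u|\le4/\ell,\qquad\ell(s,y)\ge\ell(t,x)-\sqrt{t-s}-|x-y|\quad(s\le t). \tag{4.2}$$
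We have $|\nabla^ju_0(x)|\le C_j(\lambda+|x|)^{-1-j}$, and $|u_0|\ge1/\lambda$ on $|x|=\lambda$. Therefore
$$\ell(0,x)\asymp\lambda+|x|,\qquad|\nabla^ju_0|\le C_j\,\ell(0,\cdot)^{-1-j}. \tag{4.3}$$

Fix $(t_0,x_0)\in[0,T]\times\mathbb T^2$. Put $L=\ell(t_0,x_0)$, $\nu=L^{1/2}$, and
$$\tilde u(t,x)=Lu(t_0+L^2t,x_0+Lx),\qquad\tilde w=-\nabla\cdot\tilde u.$$
Let $Q_a$ be the part of $[-a^2,0]\times\bar B_a$ where $t_0+L^2t\ge0$. By (4.2), $\ell\ge L/2$ and $|\tilde u|\le8$ on $Q_{1/4}$. We write $f_{[r]}$ for spatial mollification at scale $r$, using a fixed smooth even probability density supported in $B_1$.

**Lemma 8.** The following hold, with spatial norms bounded uniformly in time.

(a) $\|\tilde u\|_{C^{1/2}}\le C$ on $Q_{1/4}$.

(b) On $Q_{1/8}$ we have $\tilde u=u_1+u_2$, with $\|u_1\|_{C^4}\le C$ and $\|u_2\|_{C^{1/2}}\le C\nu$.

(c) On $Q_{1/16}$, for $r,r'\le1/16$,
$$(\partial_t-\Delta+\tilde u_{[r]}\cdot\nabla)\tilde w_{[r]}\ge-C(r+\nu r^{-3}),\qquad|\tilde w_{[r]}-\tilde w_{[r']}|\le C\Big(r+r'+\frac\nu r+\frac\nu{r'}\Big).$$

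*Proof.* Rescaling (4.1) gives $(\partial_t-\Delta-mL^2)\tilde w=\nabla^2:(\Pi(\tilde u)+\tilde F)$. The rescaled $W$ and $S$ are $O(L^{9/10})$ in $\mathcal C^{-1/10}(\mathbb R^2)$. So for a smooth cutoff $\vartheta$ supported in $B_{1/4}$,
$$\|\vartheta\tilde F\|_{\mathcal C^{-1/10}}\le C\nu\big(1+\|\tilde u\|_{C^{1/4}(B_{1/4})}\big). \tag{4.4}$$

*A linear estimate.* Let $a'<a\le1/4$, and take $\vartheta\in C_c^\infty(B_a)$ equal to $1$ near $\bar B_{a'}$. For a matrix field $G$, let $\mathcal LG$ solve
$$(\partial_t-\Delta-mL^2)\mathcal LG=-\mathbb Q\nabla\cdot(\vartheta G)$$
on $\mathbb R^2$, with zero data at the bottom time of $Q_a$. Then $\sup_t\|\mathcal LG\|_{\mathcal C^{s+3/4}}\le C\sup_t\|\vartheta G\|_{\mathcal C^s}$.

The field $h=\tilde u-\mathcal L(\Pi(\tilde u)+\tilde F)$ is curl-free, and $e^{-mL^2t}\nabla\cdot h$ solves the heat equation where $\vartheta=1$. If $Q_a$ reaches the initial time, the data of $h$ there have bounded derivatives, by (4.3). Interior estimates for the heat equation, and then for $\Delta h=\nabla(\nabla\cdot h)$, give
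$$\sup_{Q_{a'}}|\nabla^jh|\le C_j\big(1+\sup_{Q_a}|h|\big).$$

(a) Let $H$ be the supremum, over all $(t_0,x_0)$, of the $C^{1/2}(B_{1/8})$ seminorm of $\tilde u(0,\cdot)$. It is finite because $u\in C_T\mathcal C^{1/2}$.

Since $\ell\ge L/2$ on $Q_{1/4}$, we have $\|\tilde u\|_{C^{1/2}}\le C(1+H)$ there. Interpolation with $|\tilde u|\le8$ gives $\|\tilde u\|_{C^{1/4}}\le C(1+H^{1/2})$. Now (4.4) and the linear estimate with $s=-1/10$ give $H\le C(1+H^{1/2})$. So $H\le C$.

(b) Suppose that $\tilde u=u_1+u_2$ on $Q_a$, with $\|u_1\|_{\mathcal C^s}\le C$ and $\|u_2\|_{C^{1/2}}\le C\nu$. By (a), this holds for $s=1/2$ and $u_2=0$. The field $G=\Pi(\tilde u)-\Pi(u_1)+\tilde F$ satisfies $\|\vartheta G\|_{\mathcal C^{-1/10}}\le C\nu$. So
$$\tilde u=(\mathcal L\Pi(u_1)+h)+\mathcal LG$$
is a decomposition of the same kind on $Q_{a'}$, with $s+3/4$ in place of $s$. Five iterations prove (b).

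(c) By (b) and (4.4),
$$(\partial_t-\Delta)\tilde w_{[r]}=\nabla^2:\Pi(\tilde u_{[r]})+O(r+\nu r^{-3}).$$
Indeed, the mollification commutator for $u_1$ is $O(r)$ in $C^2$, and every term containing $u_2$, $\tilde F$ or $mL^2$ is $O(\nu r^{-3})$. By (2.1),
$$\nabla^2:\Pi(\tilde u_{[r]})=-\tilde u_{[r]}\cdot\nabla\tilde w_{[r]}+\tilde w_{[r]}^2.$$
Dropping the square gives the first inequality. The second follows from $|\tilde w_{[r]}+\nabla\cdot u_1|\le C(r+\nu/r)$. ∎

### 4.2 Consequences of approximate positivity

Put $\alpha=1/20$ and $q=2-\alpha/2$. Let $N\ge1$ and $\eta=c_*/N$, where $c_*>0$ is a small constant independent of $N$. Put $r(t,x)=\eta^2\ell(t,x)^{1+2\alpha}$. We say that **(H) holds on $[0,T]$** if, for all $t\in[0,T]$ and all $x$,
$$\text{(H1)}\quad n_{[r(t,x)]}(t,x)\ge-\eta\,\ell(t,x)^{\alpha-2},\qquad\qquad\text{(H2)}\quad\int\ell(t,x)^{-q}\,dx\le N.$$

For $\phi\in C_c^\infty(\mathbb R^2)$, write $\phi_R=\phi((\cdot-x_0)/R)$. We always take $R\le1$ so small that the support has radius at most $1/4$. Define
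$$\mathcal B(\mu,\phi)=\int\Delta\phi\,d\mu+\frac12\iint(\nabla\phi(x)-\nabla\phi(y))\cdot\nabla\mathcal G(x-y)\,d\mu(x)\,d\mu(y).$$
For nonnegative densities of mass at most $16\pi$, we have $|\mathcal B(\mu,\phi)|\le C\|\nabla^2\phi\|_\infty$ with an absolute constant.

**Lemma 9.** There are absolute constants $p_0>2$ and $\gamma>0$ such that, under (H), there is a function $\mu_t\ge0$ with
$$u_t=\nabla\Phi_{\mu_t}+E_t,\qquad\int\mu_t\le M',\qquad\|E_t\|_{L^{p_0}}\le Cc_*,$$
and
$$|\langle n_t-\mu_t,\phi_R\rangle|\le Cc_*R^\gamma,\qquad\Big|\frac d{dt}\langle n_t,\phi_R\rangle-\mathcal B(\mu_t,\phi_R)\Big|\le C_NR^{\gamma-2}. \tag{4.5}$$
Only $C_N$ depends on $N$.

*Proof.* Fix $t$ and put $\hat u(x)=u_{[r(x)]}(x)$. This field is Lipschitz, and $|\nabla r|\le2r/\ell$ a.e. Lemma 8(a) gives
$$|u-u_{[r]}|+r|\partial_ru_{[r]}|\le C\ell^{-3/2}r^{1/2}=C\eta\ell^{\alpha-1}.$$
By (H1),
$$M-\nabla\cdot\hat u=n_{[r]}-\nabla r\cdot\partial_ru_{[r]}\ge-g,\qquad g:=C\eta\ell^{\alpha-2}.$$
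Put $\mu=M-\nabla\cdot\hat u+g$ and $\bar\mu=\int\mu$. By (H2), $0\le\bar\mu-M\le C\eta N=Cc_*$. So $\bar\mu\le M'$ for small $c_*$.

We have $E=\mathbb Q(u-\hat u)-\nabla\Phi_g$. By (H2), $u-\hat u$ is $O(c_*)$ in $L^{q/(1-\alpha)}$ and $g$ is $O(c_*)$ in $L^{q/(2-\alpha)}$. These exponents exceed $2$ and $1$ respectively. The Calderón–Zygmund and Sobolev inequalities bound $E$ in some $L^{p_0}$ with $p_0>2$. Since $n-\mu=M-\bar\mu-\nabla\cdot E$, the first bound in (4.5) follows.

For the second bound, test (4.1) with $\phi_R$. The linear terms give $\langle\mu,\Delta\phi_R\rangle+O(R^{\gamma-2})$. With $V=\nabla\Phi_\mu$, identity (2.1) gives
$$\langle\Pi(V),\nabla^2\phi_R\rangle=\langle\mu V,\nabla\phi_R\rangle-\bar\mu\langle\mu-\bar\mu,\phi_R\rangle.$$
Symmetrising the first term gives the double integral in $\mathcal B$, and the second term is $O(1)$.

The field $V$ is bounded in $L^b$ for every $b<2$. So $\Pi(u)-\Pi(V)$ is bounded in $L^c$ for some $c>1$. It contributes $O(R^{\gamma-2})$ if $\gamma$ is small.

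It remains to treat $F$. We have
$$|u(x+h)-u(x)|\le C|h|^{1/4}\big(\ell(x)^{-5/4}+\ell(x+h)^{-5/4}\big),$$
by Lemma 8(a) if $|h|\le\ell(x)/8$, and by (4.2) otherwise. Since $5/3<q$, (H2) bounds $u$ in $B^{1/4}_{4/3,\infty}$ by $C_N$. Thus
$$\|u\,\nabla^2\phi_R\|_{B^{1/4}_{1,\infty}}\le C_N\|\nabla^2\phi_R\|_{B^{1/4}_{4,\infty}}\le C_NR^{1/4-2}.$$
The same bound holds with $1$ in place of $u$. Pairing with $W,S\in\mathcal C^{-1/10}$ gives $|\langle F,\nabla^2\phi_R\rangle|\le C_NR^{1/4-2}$. ∎

We identify $\mu_t$ with a measure, and set $\mu_t=\mu_0$ for $t<0$.

**Lemma 10.** For small $c_*$ there are $\epsilon_*,K,s_0,N_0>0$, independent of $N$, and $T_0(N)>0$ with the following property. If (H) holds on $[0,T]$ and $T\le T_0$, then for all $t\le T$,
$$\ell(t,x)\le s\le s_0\ \Longrightarrow\ \mu_t(B(x,Ks))\ge\epsilon_*, \tag{4.6}$$
and $\int\ell(t,\cdot)^{-q}\le N_0$.

*Proof.* We may assume $t\ge0$. Let $(t',y)$, with $t'\ge0$, attain the minimum defining $\ell(t,x)$. By (4.2),
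$$L:=\ell(t',y)=\frac4{16+|u(t',y)|}\le s.$$
If $s_0\le1/8$, then $|u(t',y)|\ge2/L$. By Lemma 8(a), $|u_{[cL]}(t',y)|\ge1/L$ for a fixed small $c$. For small $c_*$ we also have $|E_{[cL]}|\le Cc_*(cL)^{-2/p_0}\le1/(2L)$. Hence, for any $K_1$,
$$\frac1{2L}\le C\int\frac{\mu_{t'}(dy')}{cL+|y-y'|}\le\frac{C}{cL}\,\mu_{t'}(B(y,K_1L))+\frac{16\pi C}{K_1L}.$$
Choosing $K_1$ large gives $\mu_{t'}(B(y,K_1L))\ge2\epsilon_*$, with $K_1$ and $\epsilon_*$ independent of $c_*$ and $N$.

Take $\mathbf 1_{B_{1/2}}\le\phi\le\mathbf 1_{B_1}$, centred at $x$, and $R=Ks$ with $K\ge2K_1+2$. Then $\langle\mu_{t'},\phi_R\rangle\ge2\epsilon_*$. Since $t-t'\le\min(s^2,T)$, (4.5) gives
$$|\langle\mu_t-\mu_{t'},\phi_R\rangle|\le Cc_*+CK^{-2}+C_NT^{\gamma/2}.$$
This is at most $\epsilon_*$ for $K$ large and $c_*,T_0$ small. So (4.6) holds with $s_0=1/(4K)$.

Integrating (4.6) in $x$ gives $|\{\ell(t,\cdot)\le s\}|\le16\pi^2K^2s^2/\epsilon_*$ for $s\le s_0$. Since $q<2$, the last assertion follows. ∎

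Now fix $c_*$ and fix $N>N_0$. By (4.3), we can take $N$ so large that (H2) is strict at $t=0$ for all small $\lambda$. This fixes $\eta$ and $T_0$.

### 4.3 Scaling limits

Consider a sequence of solutions satisfying (H) on intervals $[0,T_k]$, with $T_k\le T_0$. The parameter $\lambda$ and the forcing may vary with $k$. Given centres $(t_k,x_k)$ and scales $R_k\to0$, put
$$\mu_t^k(A)=\mu_{t_k+R_k^2t}(x_k+R_kA),\qquad u^k(t,x)=R_ku(t_k+R_k^2t,x_k+R_kx).$$
We regard $\mu^k_t$ as a measure on the square of side $1/R_k$ centred at $0$. In what follows, unadorned $\mu_t$ denotes the limit.

By (4.5) and the Arzelà–Ascoli argument, a subsequence satisfies $\mu^k_t\to\mu_t$ vaguely, locally uniformly in $t$. The limit has mass at most $M'$, and
$$|\langle\mu_t-\mu_s,\phi\rangle|\le C\|\nabla^2\phi\|_\infty|t-s|, \tag{4.7}$$
with $C$ absolute. Testing with large cutoffs shows that its total mass is constant.

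Let $\nabla\mathcal G_0(x)=-x/(2\pi|x|^2)$, and let $\mathcal B_0$ be the planar form with this kernel. The difference $\nabla\mathcal G-\nabla\mathcal G_0$ is bounded on $[-\frac34,\frac34]^2$, and the rescaled $E$ tends to $0$ in $L^{p_0}$. Therefore
$$u^k_t\to V_t:=\nabla\mathcal G_0*\mu_t$$
in distributions, locally uniformly in $t$.

Call a rescaled time interval *admissible* if it corresponds to a subset of $[0,T_k]$ for large $k$. On such an interval, (4.5) gives
$$\langle\mu_t-\mu_s,\phi\rangle=\lim_k\int_s^t\mathcal B_0(\mu^k_{t'},\phi)\,dt'. \tag{4.8}$$

**Lemma 11.** Suppose that an isolated point of $\operatorname{supp}\mu_s$ has mass $a>0$. If $[s,s+\tau]$ is admissible for some $\tau>0$, then $a\le8\pi$. If $[s-\tau,s]$ is admissible for some $\tau>0$, then $a\ge8\pi$.

*Proof.* Translate so that $s=0$ and the point is $0$. Let $0\le\phi^1\in C_c^\infty(B_2)$ equal $|x|^2$ on $B_1$. Put $\phi=\varrho^2\phi^1(\cdot/\varrho)$, with $\varrho$ small.

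The integrands in $\mathcal B_0(\cdot,\phi)$ are bounded uniformly in $\varrho$. On $B_\varrho$ we have $\Delta\phi=4$. The integrand of the double integral, including the factor $\frac12$, equals $-1/(2\pi)$ on $B_\varrho\times B_\varrho$. It is $O(\sqrt\varrho)$ if either point lies outside $B_{\sqrt\varrho}$.

As $k\to\infty$ and $t\to0$, we have $\mu^k_t(B_\varrho)\to a$ and $\mu_t^k(B_{\sqrt\varrho}\setminus B_\varrho)\to0$. Since $\langle\mu_0,\phi\rangle=0$, (4.8) gives
$$0\le\langle\mu_t,\phi\rangle=t\Big(4a-\frac{a^2}{2\pi}+O(\sqrt\varrho)+o_{t\to0}(1)\Big).$$
Divide by $t$, let $t\to0$ from the admissible side, and then let $\varrho\to0$. ∎

### 4.4 Approximate positivity persists

**Proposition 12.** There is $T_1\in(0,T_0]$, independent of $\lambda$ and of the solution, such that (H) holds on $[0,T]$ whenever $T<\min(T_*,T_1)$.

*Proof.* Both conditions in (H) are strict at $t=0$, and the quantities involved are continuous. By Lemma 10, (H2) stays strict as long as (H) holds. If the proposition fails, there are therefore solutions, times $0<t_k\to0$ and points $x_k$ such that (H) holds on $[0,t_k]$ with equality in (H1) at $(t_k,x_k)$.

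Put $L_k=\ell(t_k,x_k)$. Then $L_k\to0$. Otherwise $r=r(t_k,x_k)$ is bounded below along a subsequence. Then (4.5) gives $n_{[r]}(t_k,x_k)\ge n_{[r]}(0,x_k)-Ct_k\ge-Ct_k$, which contradicts equality in (H1).

**Step 1: rescaling.** Take a scaling limit on $t\le0$, with centres $(t_k,x_k)$ and scales $R_k=L_k$. We may assume that $\tau_k=t_k/L_k^2\to\tau_*\in[0,\infty]$. Put
$$\ell^k(t,x)=L_k^{-1}\ell(t_k+L_k^2t,x_k+L_kx).$$
Then $\ell^k(0,0)=1$. By (4.6), the limit has total mass in $[\epsilon_*,M']$.

The functions $\ell^k$ are locally uniformly bounded above. Indeed, suppose $\ell^k(s_k,0)\to\infty$ with $s_k\to s$. By (4.2), $u^k_{s_k}\to0$ locally uniformly, so $\mu_s=-\nabla\cdot V_s=0$. This is impossible.

Put $d_k=\eta L_k^\alpha$ and $r_k=d_k^2$, and define
$$f_k=-d_k^{-1}\nabla\cdot u^k_{[r_k]},\qquad b_k=u^k_{[r_k]},\qquad\mathcal P_k=\partial_t-\Delta+b_k\cdot\nabla.$$
Since $\alpha=1/20$, we have $r_k+L_k^{1/2}r_k^{-3}+ML_k^2=o(d_k)$. On $Q_{1/16}$, the rescaled radius in (H1) is $r_k(\ell^k)^{1+2\alpha}$, which is comparable to $r_k$. So (H1) and Lemma 8(c) give, uniformly on $Q_{1/16}$,
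$$f_k\ge-(\ell^k)^{\alpha-2}-o(1),\qquad f_k(0,0)=-1+o(1),\qquad\mathcal P_kf_k\ge-o(1),\qquad|b_k|\le8. \tag{4.9}$$

**Step 2: $\tau_*>0$.** Suppose that $\tau_*=0$. On $Q_{1/16}$ we have $\ell^k\ge1/2$, so $f_k\ge-5$. Since $n_0\ge0$, we also have $f_k(-\tau_k,\cdot)\ge-o(1)$.

With $A=5\cdot16^2$, the function $h=-A|x|^2-6A(t+\tau_k)$ satisfies $\mathcal P_kh\le-A$. It lies below $f_k+o(1)$ on the parabolic boundary of $Q_{1/16}$. The maximum principle gives $f_k(0,0)\ge-6A\tau_k-o(1)$, contradicting (4.9).

**Step 3: the limit is purely atomic.** The set
$$\Sigma=\{(t,x):t\le0,\ \mu_t(\{x\})\ge\epsilon_*\}$$
is closed and has finite time slices $\Sigma_t$. It does not contain $(0,0)$, because $V_0$ is bounded near $0$.

Near any point outside $\Sigma$, the measures $\mu^k_t$ give mass less than $\epsilon_*$ to a fixed ball for large $k$. By (4.6), $\ell^k$ is bounded below near that point. Lemma 8 then shows that $u^k\to V$ locally uniformly off $\Sigma$, and that $V$ is locally bounded there in $W^{4,\infty}_x$. By interpolation with (4.7), its spatial derivatives up to order three are jointly continuous.

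We pass to the limit in the equation, using (4.4). Off $\Sigma$ and for $t>-\tau_*$, the density $\mu=-\nabla\cdot V\ge0$ is a classical solution of
$$(\partial_t-\Delta+V\cdot\nabla)\mu=\mu^2\ge0.$$
Moreover $\mu(0,0)=0$. To see this, apply the second bound in Lemma 8(c) with $r'=r_k$, let $k\to\infty$, and then let $r\to0$.

The strong maximum principle says that a nonnegative supersolution vanishing at a point vanishes on every backward cylinder from that point contained in its domain. Each slice $\mathbb R^2\setminus\Sigma_t$ is connected, so one zero in a slice forces the density to vanish on the whole slice.

The set of $t\in(-\tau_*,0]$ for which this happens contains $0$ and is closed. It also contains a left neighbourhood of each of its points. Hence it is all of $(-\tau_*,0]$, and $\mu_t$ is supported on $\Sigma_t$ for these times.

**Step 4: the limit is a stationary Dirac mass.** For $-\tau_*<t<0$, Lemma 11 applies in both directions, so every atom has mass $8\pi$. The total mass is positive and less than $16\pi$. Thus $\mu_t=8\pi\delta_{x(t)}$.

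In (4.7), take $\phi$ equal to a coordinate function on $B_\varrho$, with $\|\nabla^2\phi\|_\infty\le C/\varrho$, and let $\varrho\to\infty$. This shows that $x(t)\equiv x_*$. The limit is continuous in $t$ and constant for $t\le-\tau_*$. So for all $t\le0$,
$$\mu_t=8\pi\delta_{x_*},\qquad V=-4\,\frac{x-x_*}{|x-x_*|^2}.$$

We claim that $\ell^k(t,x)\ge|x-x_*|-o(1)$ on $Q_{1/16}$. Only a bounded set of points $(s,y)$ matters in the minimum defining $\ell^k$. If $|y-x_*|\le\epsilon$, then $|x-y|\ge|x-x_*|-\epsilon$. If $|y-x_*|\ge\epsilon$, then $4/(16L_k+|u^k(s,y)|)\to|y-x_*|$ uniformly. The triangle inequality proves the claim.

At $(0,0)$ the claim gives $|x_*|\le1$. The bound $|u^k(0,0)|\le4$ gives $|x_*|\ge1$. So $|x_*|=1$.

**Step 5: the barrier.** Put $g(x)=|x-x_*|^{\alpha-2}$. On $\bar B_{1/16}$,
$$(-\Delta+V\cdot\nabla)g=(4-\alpha^2)|x-x_*|^{\alpha-4}\ge3.$$
Fix $a\le1/16$ with $0<a^2<\tau_*$. On $Q_a$ we have $b_k\to V$ uniformly. By (4.9) and Step 4, for large $k$,
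$$f_k+g\ge-o(1),\qquad(f_k+g)(0,0)=o(1),\qquad\mathcal P_k(f_k+g)\ge2.$$
The function $h=\frac16(a^2+t-|x|^2)$ satisfies $\mathcal P_kh\le1$ and is nonpositive on the parabolic boundary of $Q_a$. The maximum principle gives $(f_k+g)(0,0)\ge a^2/6-o(1)$, a contradiction. ∎

### 4.5 Proof of Theorem 7

Suppose the lifespan bound fails. Then there are solutions with $\lambda_k\to0$ and $T_{*,k}/\lambda_k^2\to\infty$. Choose $R_k\to0$ with $\lambda_k/R_k\to0$ and $R_k^2<\min(T_{*,k},T_1)$.

By Proposition 12, we can take a scaling limit centred at $(0,0)$ for which $[0,1]$ is admissible. By (4.5), its initial value is $M\delta_0$. Lemma 11 gives $M\le8\pi$, a contradiction. Hence $T_*\le C_0\lambda^2$ for small $\lambda$. Decrease $\lambda_0$ so that $C_0\lambda_0^2<T_1$.

Now fix one solution, with $\mu_t$ and $E_t$ as in Lemma 9. By (4.5), $n_t$ converges in distributions as $t\uparrow T_*$. Along some $t_j\uparrow T_*$, we have $\mu_{t_j}\rightharpoonup\mu_*$ and $E_{t_j}\rightharpoonup E_*$ in $L^{p_0}$. So $m-\nabla\cdot(X+z)\to\mu_*+\zeta$, where
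$$\zeta=m-\mu_*(\mathbb T^2)-\nabla\cdot(E_*+W_{T_*}).$$
Since $p_0>2$, $\zeta$ lies in $\mathcal C^s$ for some $s>-2$.

By Proposition 4(2), $\|u_{t_j}\|_\infty\to\infty$, so $\min_x\ell(t_j,x)\to0$. By (4.6), $\mu_*$ has an atom.

Let $a$ be the mass of any atom. Choose $R_k\to0$ and a subsequence $t_{j_k}$ such that $\mu_{t_{j_k}}$, rescaled by $R_k$ around this atom, converges to $a\delta_0$. The interval $[-1,0]$ is admissible, so Lemma 11 gives $a\ge8\pi$. Since $\mu_*(\mathbb T^2)\le M'<16\pi$, there is exactly one atom. ∎

## 5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Choose $M'\le8\pi+\epsilon$ in Section 4. After a translation, $B$ contains $\bar B(0,r_0)$ for a small $r_0$. Increasing $t_0$ slightly, we may assume $t_0>0$.

By Proposition 4(1), the set
$$\mathcal A=\big\{(X,Y):\ T_*>t_0,\ \ \|z_{t_0}-Y_{t_0}\|_{\mathcal C^{2/3}}+|(X,Y)|_{t_1+1}<\Lambda_1\big\}$$
is open in $\mathcal X$. It has positive probability for large $\Lambda_1$. Put
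$$\Lambda=\Lambda_1+1+\|\nabla\Phi_{U_{r_0}}\|_{\mathcal C^{2/3}}.$$
Let $\lambda_0,C_0$ be given by Theorem 7, and fix $\lambda\le\min(\lambda_0,r_0)$ with $C_0\lambda^2<(t_1-t_0)/2$.

*The control.* By Newton's theorem, $g=\nabla\Phi_{U_\lambda-U_{r_0}}$ is supported in $\bar B(0,r_0)$. For small $\tau<(t_1-t_0)/2$, put $t_2=t_0+\tau$ and
$$\Gamma_t=0\quad(t\le t_0),\qquad\Gamma_t=\frac{t-t_0}{\tau}\,g\quad(t_0\le t\le t_2),\qquad\Gamma_t=P_{t-t_2}g\quad(t\ge t_2).$$
Let $h=-\sigma^{-1}(\partial_t-\Delta)\Gamma$ on $(t_0,t_2)\times B$, and $h=0$ elsewhere. Then $h$ is bounded and $\Gamma=-\mathcal I\mathbb Q(\sigma h)$. Define
$$\Theta(X,Y)=\big(X+\Gamma,\ Y+\mathcal J[2\Pi(X,\Gamma)+\Pi(\Gamma)]\big).$$
This is a homeomorphism of $\mathcal X$, whose inverse is obtained by replacing $\Gamma$ with $-\Gamma$.

*Every element of $\Theta\mathcal A$ produces blow-up.* Let $(X,Y)\in\mathcal A$, and let $\tilde z$ solve (2.2) with data $\Theta(X,Y)$. Then $\hat z=\tilde z+\Gamma$ solves (2.2) with data $(X,Y+\Gamma)$, and the associated density is $m-\nabla\cdot(X+\hat z)$. Up to time $t_0$ we have $\hat z=z$.

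The bound $\sup_t\|\Gamma_t\|_{\mathcal C^{3/4}}\le\|g\|_{\mathcal C^{3/4}}$ is independent of $\tau$. By Proposition 4(3), we can therefore fix $\tau$, uniformly over $\mathcal A$, so that $\hat z$ exists beyond $t_2$ and
$$\|\hat z_{t_2}-Y_{t_2}-g-P_\tau(z_{t_0}-Y_{t_0})\|_{\mathcal C^{2/3}}\le1.$$
After $t_2$, $\Gamma$ is a free heat flow. So $\hat z(t_2+\cdot)$ solves (2.2) with time-shifted $(X,Y)$ and datum $\hat z_{t_2}-Y_{t_2}$. The last display shows that Theorem 7 applies with the chosen $\Lambda$. It gives blow-up in $(t_0,t_1)$, of the form stated in (a).

*Probability.* Almost surely, $(X,Y)(\xi+h)=\Theta\big((X,Y)(\xi)\big)$. For $\delta>0$ this is an algebraic identity, with $\Gamma$ replaced by $-\mathcal I\mathbb Q(\sigma\,\psi_\delta*h)$. That field tends to $\Gamma$ in $C_T\mathcal C^{3/4}$, because $\psi_\delta*h\to h$ in every $L^r$ with $r<\infty$. The identity passes to the limit, since the laws of $\xi$ and $\xi+h$ are equivalent.

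The Cameron–Martin formula and the Cauchy–Schwarz inequality now give
$$\mathbb P\big((X,Y)\in\Theta\mathcal A\big)\ge\mathbb P\big((X,Y)\in\mathcal A\big)^2e^{-\|h\|_{L^2}^2}>0. \tag{5.1}$$
This proves (a). The set $\Theta\mathcal A$ is open and $(X^\delta,Y^\delta)\to(X,Y)$ in probability, which proves (b).

For (c), choose $\Lambda_1$ so that $(0,0)\in\mathcal A$. With coefficient $\sqrt\varepsilon\sigma$, the pair becomes $(\sqrt\varepsilon X,\varepsilon Y)$. It lies in $\mathcal A$ with probability tending to $1$. The same $\Gamma$ is produced by the control $h/\sqrt\varepsilon$, so (5.1) gives the lower bound $e^{-C/\varepsilon}$. ∎

**Proof of Theorem 3.** Let $r_k\to0$. Choose $\Lambda_k$ so that
$$\|\nabla\Phi_{\rho_0-U_{r_k}}\|_{\mathcal C^{2/3}}+|(X,Y)|_1\le\Lambda_k$$
with probability at least $1-1/k$. By Theorem 7, for small enough $\lambda_k\le r_k$, the datum $\rho_0^k=\rho_0+U_{\lambda_k}-U_{r_k}$ has lifespan at most $1/k$ on this event.

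Since $s<-2+2/p$, we have $U_\lambda\to M\delta_0$ in $B^s_{p,q}$ as $\lambda\to0$. Hence $\rho_0^k\to\rho_0$ in $B^s_{p,q}$. ∎
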